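\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Infinite-dimensional Central Limit Theorems\\ at the Optimal Rate under Entropy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

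\noindent{\bf Abstract:}
The maximum of a normalized sum of $n$ bounded random vectors in $\R^d$ is now known to admit a Gaussian approximation at rate $n^{-1/2}$, for every covariance matrix, at the price of a power of $\log d$. When many coordinates are nearly equal, $\log d$ is the wrong measure of complexity. For an index set of metric entropy $\eps^{-p}$, discretization gives only the rate $n^{-(2-p)/(4+2p)}$. We show that, for sums of i.i.d.\ Lipschitz processes on an arbitrary metric space, $\log d$ can be replaced by an entropy integral. Up to a power of $\log n$, the resulting rate is $n^{-1/2}$ for $p\le1$ and $n^{1/2-1/p}$ for $1<p<2$, and both rates are optimal. The bound holds for expected suprema with arbitrary drifts, with no condition on the covariance. It holds in Kolmogorov distance over all bands when no convex combination of the coordinates is degenerate. The proof decomposes each summand along a Markov semigroup generated by the Hessian of the expected Gaussian maximum, and uses the concavity of Fernique's functional in the covariance.

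\section{Introduction and main results}

Let $W$ be a normalized sum of $n$ independent centered random vectors in $\R^d$, and let $G$ be the centered Gaussian vector with the same covariance. Since \citet{CCK13,CCK17}, much work has gone into bounding
\[
\rho(W,G):=\sup_{a,b}|P(a\le W\le b)-P(a\le G\le b)|
\]
when $d$ is very large and the covariance may be singular. Up to logarithmic factors, \citet{CCKK22} obtained the rate $n^{-1/4}$, and \citet{FKLZ} obtained $n^{-1/2}$ when any three coordinates are non-degenerate. Without that condition, \citet{GZ} reached $n^{-1/3}$, and \citet{LM} and \citet{CCKK26} reached $n^{-1/2}$. For unit variances and coordinates bounded by $B$, the sharp form is due to \citet{HC}:
\begin{equation}\label{eq:HC}
\rho(W,G)\le \frac{CB\,\E\|G\|_\infty\log(ed)}{\sqrt n}.
\end{equation}

The factor $\log d$ counts coordinates regardless of how close they are to each other. In a basic degenerate example, the empirical process, there are infinitely many coordinates and they cluster at every scale. The usual remedy, as in \citet{CCK14}, is to apply a finite-dimensional bound on an $\eps$-net. If the metric entropy is of order $\eps^{-p}$, $0<p<2$, even \eqref{eq:HC} then gives only
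\begin{equation}\label{eq:net}
\inf_{\eps>0}\Big(\frac{\eps^{-p}}{\sqrt n}+\eps^{1-p/2}\Big)\asymp n^{-(2-p)/(4+2p)}.
\end{equation}
This is polynomially slower than $n^{-1/2}$ for every $p>0$. The rate in the central limit theorem for Lipschitz processes of \citet{JM} is an old problem; see \citet{PR}. We are not aware of a bound better than \eqref{eq:net} that uses only the entropy. In this paper we determine the exponent.

Let $(T,\delta)$ be a countable metric space. Let $N(\eps)$ be the least number of sets of diameter at most $\eps$ that cover $T$, and let $H(\eps)=\log N(\eps)$. Assume that Dudley's integral $\mathsf g:=\int_0^\infty\sqrt{H(\eps)}\,d\eps$ is finite, and set
\[
\Gamma_n:=\int_0^\infty\min\big\{H(\eps),\sqrt{nH(\eps)}\big\}\,d\eps .
\]
Let $X=(X(t))_{t\in T}$ be a centered square-integrable process with
\begin{equation}\label{eq:lip}
|X(s)-X(t)|\le\delta(s,t)\quad\text{almost surely, for all }s,t\in T.
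\end{equation}
Let $W=n^{-1/2}\sum_{i=1}^nX_i$, where the $X_i$ are independent copies of $X$, and let $G$ be the centered Gaussian process with the covariance of $X$. Define
\[
\zeta(W,G):=\sup_m\Big|\E\max_t\{W(t)+m(t)\}-\E\max_t\{G(t)+m(t)\}\Big|,
\]
where $m:T\to[-\infty,\infty)$ ranges over all functions that are finite on a non-empty finite set. By monotone convergence, $\zeta$ also controls suprema over all of $T$.

\begin{theorem}\label{thm:main}
Under \eqref{eq:lip}, for every $n\ge1$,
\[
\zeta(W,G)\le\frac{C\,\Gamma_n}{\sqrt n}\,\log^5(en),
\]
where $C$ is an absolute constant.
\end{theorem}

For the Kolmogorov distance, $a$ and $b$ in the definition of $\rho$ range over all functions $T\to[-\infty,\infty]$.

\begin{theorem}[Berry--Esseen bound over bands]\label{thm:kol}
Assume \eqref{eq:lip} and $|X(t)|\le1$ for all $t$. Suppose that
\begin{equation}\label{eq:hull}
\Var\Big(\sum_t\pi_tX(t)\Big)\ge\sigma^2>0
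\end{equation}
for every finitely supported probability vector $\pi$ on $T$. Then
\[
\rho(W,G)\le\frac{C_\sigma(1+\mathsf g)(1+\Gamma_n)}{\sqrt n}\,\log^7(en),
\]
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

The converse involves the single-scale version of $\Gamma_n$,
\[
\underline\Gamma_n:=\sup_{\eps>0}\ \eps\min\big\{H(\eps),\sqrt{nH(\eps)}\big\}.
\]
If $T$ has diameter $D$, then $\underline\Gamma_n\le\Gamma_n\le\underline\Gamma_n\log n+\sqrt n\int_0^{D/n}\sqrt{H(\eps)}\,d\eps$.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $(T,\delta)$ and $n$ there is a process satisfying \eqref{eq:lip} with $\zeta(W,G)\ge c\,\underline\Gamma_n/\sqrt n$. If $D\le1$, there is also a process satisfying the assumptions of Theorem~\ref{thm:kol} with $\sigma=1/2$ and
\[
\rho(W,G)\ge\frac{c\,\underline\Gamma_n}{(1+\mathsf g)\sqrt{n\log(en)}}-\frac Cn .
\]
\end{theorem}

Evaluating $\Gamma_n$ and $\underline\Gamma_n$ gives the following.

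\begin{corollary}
Suppose $D\le 1$ and $H(\eps)\asymp\eps^{-p}$ as $\eps\to0$, with $0<p<2$. Up to powers of $\log n$, the largest possible value of $\zeta(W,G)$ under \eqref{eq:lip} is of order
\[
n^{-1/2}\quad\text{if }p\le1,\qquad\qquad n^{1/2-1/p}\quad\text{if }1<p<2.
\]
The same holds for $\rho(W,G)$ under the assumptions of Theorem~\ref{thm:kol}, for any fixed $\sigma\le1/2$.
\end{corollary}

\begin{remark}
(a) Classical chaining under Bernstein's inequality bounds $\E\sup W$ by a constant times $\mathsf g+n^{-1/2}\int H$; see \citet{Tal}. Theorem~\ref{thm:main} gives
\[
\Big|\E\sup_tW(t)-\E\sup_tG(t)\Big|\le\frac{C\log^5(en)}{\sqrt n}\int_0^\infty H(\eps)\,d\eps .
\]
Thus the first term of the classical bound can be replaced by the exact Gaussian width, with constant one and in both directions.

(b) Theorem~\ref{thm:main} extends to $|X(s)-X(t)|\le M\delta(s,t)$ with $\E e^{M/B}\le2$, at the cost of a factor $B\log(en)$. Indeed, split $X$ according to whether $M\le CB\log(en)$, and center both parts. The Lipschitz constant of the second part has $L^2$ norm at most $CB/\sqrt n$. By symmetrization and Dudley's bound, this part and its Gaussian analogue contribute at most $CB\mathsf g/\sqrt n\le CB\Gamma_n/\sqrt n$.

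(c) Condition \eqref{eq:hull} allows singular covariance and pairs of coordinates with correlation arbitrarily close to one. It is a scale-invariant form of the common factor condition of \citet{Ko21}.

(d) Three questions are left open. We do not know whether the logarithms can be removed, whether \eqref{eq:hull} can be weakened to a lower bound on the variances, or whether the summands may have different laws. For $d$ well separated coordinates, \eqref{eq:HC} remains the sharper statement.
\end{remark}

\begin{remark}[Statistical implication]
Let $T$ be a countable dense subset of the unit ball of $C^\alpha([0,1]^k)$. Let $X(f)$ be the centered loss $\phi(f(U),V)$, where $\phi$ is bounded and Lipschitz in its first argument and $(U,V)$ has an arbitrary law. Then $p=k/\alpha$. The expected supremum of the empirical process is therefore Gaussian up to an error $n^{-1/2}$, apart from logarithms, as soon as $\alpha\ge k$. Under \eqref{eq:hull} the same holds for the coverage of simultaneous bands. At $\alpha=k$, \eqref{eq:net} gives $n^{-1/6}$.
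\end{remark}

\begin{remark}[Method]
The smoothed probability that a given index attains the maximum is log-concave in the drift. This controls Taylor remainders at a single scale, as in \citet[Section~2]{HC}; \citet{GZ} use a related bound for convex cells. Log-concavity is lost when these probabilities are summed over a cell of a partition, so the argument cannot be chained in the usual way. We keep the individual indices and decompose the summand instead, using a Markov chain on $T$ (Lemma~\ref{lem:taylor}). The pieces come from comparing models with different amounts of added noise (Lemma~\ref{lem:noise}).

This comparison rests on the concavity in the covariance of an entropic version of the functional of \citet{Fe} (Lemma~\ref{lem:concave}). We use the concavity only as a tool and claim no priority for it. It is derived from a case of the matrix-valued Brascamp--Lieb inequality of \citet{CE}, which builds on \citet{Ra} and on H\"ormander's $L^2$ method; we include a full proof. Theorem~\ref{thm:kol} then follows by the method of compositions \citep{Se}, with a recursion like the one in \citet{FKLZ}.
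\end{remark}

\paragraph{Organization.} Section~\ref{sec:lem} states the lemmas. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:other} proves Theorems~\ref{thm:kol} and~\ref{thm:lower}. The lemmas are proved in Section~\ref{sec:pflem}. The appendix contains the matrix-valued inequality.

\paragraph{Notation.} We write $\one$ for the constant function, $\max y$ for $\max_ty(t)$, and $G_\Sigma$ for a $N(0,\Sigma)$ vector independent of everything else. The letters $C,c$ denote positive absolute constants unless stated otherwise.

\section{Lemmas}\label{sec:lem}

In this section $T$ is finite with at least two points. Fix $\tau>0$ and put
\[
F(x)=\tau\log\sum_te^{x(t)/\tau},\qquad q=\nabla F,\qquad x\in\R^T.
\]
No estimate in this section depends on $\tau$. A \emph{noise} is a random vector $Y\in\R^T$ that is a linear function of finitely many independent standard logistic variables. The logistic density is symmetric, smooth and log-concave, with logarithmic derivative $-\tanh(\eta/2)$ at $\eta$. For a covariance matrix $\Sigma$ and a noise $Y$, let
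\[
u(x)=u_{\Sigma,Y}(x)=\E F(x+G_\Sigma+Y).
\]
At a given point $x$ we write
\[
p=\nabla u(x),\qquad L=\nabla^2u(x),\qquad\cL=\diag(p)^{-1}L.
\]
Then $p$ is a strictly positive probability vector, $L\one=0$, and $L_{st}=-\tau^{-1}\E[q_sq_t]<0$ for $s\ne t$. Hence $P_r=e^{-r\cL}$ is an irreducible Markov semigroup on $T$, self-adjoint for $\langle f,h\rangle_p=\sum_tp_tf(t)h(t)$. For $f$ with $\langle f,\one\rangle_p=0$, set
\[
\|f\|_{-1}^2=\langle f,\cL^{-1}f\rangle_p=\sup_\psi\{2\langle f,\psi\rangle_p-\psi^\top L\psi\}.
\]

The first lemma bounds the Taylor remainder
\[
R_x(z)=u(x+z)-u(x)-p\cdot z-\tfrac12z^\top Lz .
\]

\begin{lemma}\label{lem:taylor}
Suppose $\cL z=\sum_{j=0}^Jf_j$, where $\langle f_j,\one\rangle_p=0$ and $\|f_j\|_\infty\le\theta_j$ for positive numbers $\theta_j$ with $\sum_j\theta_j\le1$. Then
\[
|R_x(z)|\le(J+1)^2\sum_{j=0}^J\theta_j\|f_j\|_{-1}^2 .
\]
\end{lemma}

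For a strictly positive probability vector $p$, define
\[
V(\Sigma)=\inf_y\{u_{\Sigma,Y}(y)-p\cdot y\}.
\]
By Jensen's inequality, $u(y)\ge\max y$. The function in braces is invariant under adding constants to $y$, so the infimum is attained. The minimizers are the points where $\nabla u=p$.

\begin{lemma}\label{lem:concave}
The function $V$ is concave on the cone of covariance matrices. If $\nabla u_{\Sigma,Y}(x)=p$ and $L=\nabla^2u_{\Sigma,Y}(x)$, then for every covariance matrix $\Sigma'$,
\begin{equation}\label{eq:tangent}
V(\Sigma')\le V(\Sigma)+\tfrac12\tr\big(L(\Sigma'-\Sigma)\big).
\end{equation}
\end{lemma}

The next lemma says that amplifying the noise changes $\cL$ very little, provided that the drift is readjusted to keep $p$ fixed.

\begin{lemma}\label{lem:noise}
Let $p$, $\cL$ and $\|\cdot\|_{-1}$ be those of $u_{\Sigma,Y}$ at $x$. For $\kappa\ge1$, let $x'$ satisfy $\nabla u_{\Sigma,\kappa Y}(x')=p$, and put $\cL'=\diag(p)^{-1}\nabla^2u_{\Sigma,\kappa Y}(x')$. If $Z$ takes finitely many values and $\E ZZ^\top=\Sigma$, then
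\[
\E\|(\cL-\cL')Z\|_{-1}^2\le2\kappa\,\E\max Y .
\]
\end{lemma}

Finally we construct a noise adapted to the metric. Let $\{T\}=\cA_0,\cA_1,\dots,\cA_\ell$ be successively finer partitions of $T$. Assume that $\cA_\ell$ consists of singletons, that $|\cA_k|\le2^{2^{k+1}}$, and that the cells of $\cA_k$ have diameter at most $\Delta_k$. With independent standard logistic variables $\eta_{k,A}$, set
\begin{equation}\label{eq:tree}
Y=\ell\sum_{k=1}^\ell\Delta_{k-1}\sum_{A\in\cA_k}\eta_{k,A}1_A,\qquad\Gamma=\sum_{k=0}^{\ell-1}2^k\Delta_k .
\end{equation}

\begin{lemma}\label{lem:tree}
We have $\E\max Y\le C\ell\,\Gamma$. If $|z(s)-z(t)|\le\delta(s,t)$ for all $s,t$, then the operator $\cL$ of $u_{\Sigma,\kappa Y}$ satisfies $\|\cL z\|_\infty\le1/\kappa$, for every $\Sigma$, every $\kappa>0$ and every point $x$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $S_k=X_1+\dots+X_k$, $\Sigma=\Cov(X)$ and $\ell=\lceil\log_2(2n)\rceil$. We must show that, for every $m$,
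\begin{equation}\label{eq:goal}
|\E\max(m+S_n)-\E\max(m+G_{n\Sigma})|\le C\ell^5\Gamma_n .
\end{equation}
Step 1 removes the finest scales. Step 2 bounds the remainder for one summand. Step 3 integrates this bound along a Poisson interpolation.

\subsection{Step 1: Reduction to $\ell$ scales}

Restricting to the set where $m$ is finite, we may assume that $T$ is finite and $m$ is real-valued. We may also assume that $X$ takes finitely many values. Indeed, conditional expectations of $X$ given finite $\sigma$-fields are centered, satisfy \eqref{eq:lip}, and approximate $X$ in $L^2$.

Let $\Delta_0$ be the diameter of $T$. For $k\ge1$, let $\Delta_k$ be the least $\eps$ with $N(\eps)\le2^{2^k}$. If $\eps<\Delta_k$, then $H(\eps)\ge2^k\log2$. Summing a geometric series under the integral gives
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\min\{2^k,\sqrt{n2^k}\}\,\Delta_k\le C\Gamma_n .
\end{equation}
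Take partitions realizing $\Delta_1,\dots,\Delta_k$, and let $\cA_k$ be their common refinement. Then $|\cA_k|\le2^{2^{k+1}}$, and the cells of $\cA_k$ have diameter at most $\Delta_k$.

Choose a point in each cell of $\cA_\ell$, and let $\pi(t)$ be the point chosen in the cell of $t$. Replace $T$ by $\pi(T)$ and $m$ by $s\mapsto\max_{\pi(t)=s}m(t)$. This changes $\max(m+y)$ by at most $\max_t|y(t)-y(\pi(t))|$. For $y=S_n$ this quantity is at most $n\Delta_\ell$. For $y=G_{n\Sigma}$, chaining along $(\cA_k)_{k\ge\ell}$ bounds its mean by $C\sqrt n\sum_{k\ge\ell}2^{k/2}\Delta_k$. By \eqref{eq:sum}, both errors are at most $C\Gamma_n$.

We may therefore assume that $\cA_\ell$ consists of singletons, and that there are at least two of them. Define $Y$ and $\Gamma$ by \eqref{eq:tree}, so that $\Gamma\le C\Gamma_n$. Hoeffding's inequality and chaining give
\begin{equation}\label{eq:dudley}
\E\max S_k\le C\sqrt k\,\Gamma,\qquad\E\max G_{v\Sigma}\le C\sqrt v\,\Gamma .
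\end{equation}

\subsection{Step 2: The remainder for one summand}

Let $0<v\le n$ and $u_v=u_{v\Sigma,4Y}$. We claim that the remainder of $u_v$ satisfies
\begin{equation}\label{eq:key}
\E|R_x(X)|\le\frac{C\ell^4\Gamma}{v}\qquad\text{for every }x\in\R^T.
\end{equation}

Fix $x$, and let $p$, $L$, $\cL$ and $\|\cdot\|_{-1}$ be those of $u_v$ at $x$. For $0\le j\le\ell$, let $\cL_j$ be the operator of $u_{v\Sigma,2^{j+2}Y}$ at a point where the gradient equals $p$, with $\cL_0=\cL$. Put $\phi_j=\cL_jX$ and $\phi_{\ell+1}=0$. Each $\phi_j$ has $p$-mean zero, and Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:flat}
\|\phi_j\|_\infty\le2^{-j-2}.
\end{equation}
Apply Lemma~\ref{lem:noise} with the noise $4Y$, $\kappa=2^j$ and $Z=\sqrt v\,X$. For $j\le\ell$ it gives
\begin{equation}\label{eq:close}
v\,\E\|\phi_0-\phi_j\|_{-1}^2\le C2^j\ell\,\Gamma .
\end{equation}
This bound also holds for $j=\ell+1$. Indeed, by Gaussian integration by parts and \eqref{eq:dudley},
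\[
v\,\E\|\phi_0\|_{-1}^2=\tr(v\Sigma L)=\E\big[q(x+G_{v\Sigma}+4Y)\cdot G_{v\Sigma}\big]\le\E\max G_{v\Sigma}\le C2^\ell\Gamma .
\]

Now let $f_j=\phi_j-\phi_{j+1}$ and $\theta_j=2^{-j-1}$ for $0\le j\le\ell$. Then $\cL X=\sum_jf_j$. By \eqref{eq:flat}, $\|f_j\|_\infty\le\theta_j$. By \eqref{eq:close}, $v\,\theta_j\E\|f_j\|_{-1}^2\le C\ell\,\Gamma$. Lemma~\ref{lem:taylor} with $J=\ell$ yields \eqref{eq:key}.

\subsection{Step 3: Interpolation}

Let $(N_r)_{r\ge0}$ be an independent Poisson process of unit rate. Set
\[
\Psi(r)=\E u_{n-r}(m+S_{N_r}),\qquad0\le r\le n,
\]
where $u_0=u_{0,4Y}$. We have $\partial_vu_v=\frac12\tr(\Sigma\nabla^2u_v)$ and $\E X=0$. Hence
\[
\Psi'(r)=\E R_{m+S_{N_r}}(X),
\]
where $R$ is the remainder of $u_{n-r}$ and $X$ is independent of $S_{N_r}$. By \eqref{eq:key},
\[
|\Psi(n-1)-\Psi(0)|\le C\ell^4\Gamma\log n .
\]
By Jensen's inequality and \eqref{eq:dudley}, both $\Psi(n-1)$ and $\Psi(n)$ are within $C\Gamma$ of $\E u_0(m+S_{N_{n-1}})$. Moreover,
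\[
0\le u_0(y)-\max y\le\tau\log|T|+C\ell\,\Gamma .
\]
Letting $\tau\to0$, we obtain
\begin{equation}\label{eq:poisson}
|\E\max(m+S_{N_n})-\E\max(m+G_{n\Sigma})|\le C\ell^5\Gamma .
\end{equation}

It remains to replace $N_n$ by $n$. The sequence $a_k=\E\max(m+S_k)$ is non-decreasing. Let $t^*$ be the first maximizer of $m+S_k$ in a fixed ordering of $T$. It is a symmetric function of $X_1,\dots,X_k$, so
\[
a_k-a_{k-1}\le\E X_k(t^*)=\frac1k\E S_k(t^*)\le\frac{C\Gamma}{\sqrt k}.
\]
Therefore $|\E a_{N_n}-a_n|\le C\Gamma\,\E|\sqrt{N_n}-\sqrt n|\le C\Gamma$. Together with \eqref{eq:poisson}, this proves \eqref{eq:goal}. \qed

\section{Proof of Theorems \ref{thm:kol} and \ref{thm:lower}}\label{sec:other}

Write $G_k=G_{k\Sigma}$ and $\omega=1+\mathsf g+\sqrt{\log(en)}$. Suppose \eqref{eq:lip} holds and $|X|\le1$. Dudley's bound, combined with the bounded differences and Gaussian concentration inequalities, gives
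\begin{equation}\label{eq:tail}
P\big(\|S_j+G_{j'}\|_\infty>C\sqrt{j+j'}\,(1+\mathsf g+y)\big)\le2e^{-y^2},\qquad y\ge0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:kol}}

In this proof, constants may depend on $\sigma$. By taking monotone limits, we may assume that $T$ is finite and that $a,b$ are real-valued. Put $\Lambda=(1+\Gamma_n)\log^5(en)$ and $\rho=\rho(W,G)$.

\paragraph{A common factor.}
Let $\varphi_0$ be the element of least $L^2$ norm in the convex hull of $\{X(t)\}$. Put $h(t)=\E[X(t)\varphi_0]/\|\varphi_0\|_2$. By minimality and \eqref{eq:hull}, $\sigma\le h\le1$. By the Cauchy--Schwarz inequality, $|h(s)-h(t)|\le\delta(s,t)$ and $hh^\top\preceq\Sigma$.

Replacing $X$ by $X/h$ does not change $\rho$. The new process is bounded by $1/\sigma$ and satisfies \eqref{eq:lip} with $2\delta/\sigma^2$ in place of $\delta$. We may thus assume $\Sigma\succeq\one\one^\top$, so that
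\[
G_k=G_k^\circ+\sqrt k\,Z\one,
\]
with $Z\sim N(0,1)$ independent of $G_k^\circ$.

For a band $A=[a,b]$, let $A^w=[a-w,b+w]$ and $\partial_wA=A^w\setminus A^{-w}$. Conditioning on $G_n^\circ$ gives
\begin{equation}\label{eq:anti}
P(G_n\in\partial_wA)\le Cw/\sqrt n .
\end{equation}

\paragraph{Replacing one block.}
Let $1\le j\le k\le n$ and
\[
D(x)=P(x+S_j+G_k\in A)-P(x+G_{j+k}\in A).
\]
We claim that
\begin{equation}\label{eq:block}
\sup_x|D(x)|\le C\Lambda/\sqrt k .
\end{equation}
Let $\alpha=\max(y-b)/\sqrt k$ and $\beta=\max(a-y)/\sqrt k$. With $\Phi$ the standard normal distribution function,
\[
P(y+\sqrt k\,Z\one\in A)=\big(1-\Phi(\alpha)-\Phi(\beta)\big)_+ .
\]
Write $\Phi=\Phi_1-\Phi_2$, where $\Phi_1,\Phi_2$ are convex with slopes in $[0,1]$. The right-hand side then equals $\psi_1-\psi_2$, where
\[
\psi_2=\Phi_1(\alpha)+\Phi_1(\beta),\qquad\psi_1=\max\{\psi_2,\ 1+\Phi_2(\alpha)+\Phi_2(\beta)\}.
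\]
Each $\psi_i$ is a supremum of countably many affine functions of $(\alpha,\beta)$ with slopes $\lambda\in[0,1]^2$. Hence $\sqrt k\,\psi_i$ is a supremum over $(\lambda,s,t)$ of
\[
\lambda_1y(s)-\lambda_2y(t)+\text{(a term not depending on $y$)}.
\]
The process $\lambda_1X(s)-\lambda_2X(t)$ satisfies \eqref{eq:lip} for the metric $C(\delta(s,s')+\delta(t,t')+|\lambda-\lambda'|)$. The corresponding entropy integral is at most $C(1+\Gamma_n)$. Condition on $G_k^\circ$, absorb $x+G_k^\circ$ into the drift, and apply Theorem~\ref{thm:main} with $j$ summands. This gives \eqref{eq:block}.

\paragraph{The recursion.}
By \eqref{eq:tail}, we can choose $w_k=C\sqrt k\,\omega$ so that
\[
P(\|S_j+G_{j'}\|_\infty>w_k)\le\frac1{4n}\qquad\text{whenever }j+j'\le2k .
\]
Let $Q_k=S_{n-k}+G_k$, and let $k<k'\le\min(2k,n)$. With $j=k'-k$,
\[
P(Q_k\in A)-P(Q_{k'}\in A)=\E D(S_{n-k'}).
\]
Outside $\partial_{w_k}A$ we have $|D|\le1/(4n)$. Also, $S_n-S_{n-k'}$ is independent of $S_{n-k'}$ and has norm at most $w_k$ with probability at least $3/4$. Thus, by \eqref{eq:anti},
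\[
\tfrac34P(S_{n-k'}\in\partial_{w_k}A)\le P(S_n\in\partial_{2w_k}A)\le2\rho+Cw_k/\sqrt n .
\]
Combining this with \eqref{eq:block},
\[
|P(Q_k\in A)-P(Q_{k'}\in A)|\le C\Lambda\Big(\frac\rho{\sqrt k}+\frac\omega{\sqrt n}\Big)+\frac1{4n}.
\]
We sum this over $k=k_0,2k_0,4k_0,\dots$, ending with $k'=n$, where $Q_n=G_n$.

The vectors $S_n$ and $Q_{k_0}$ are within $2w_{k_0}$ of each other, except with probability $1/(2n)$. Hence $P(S_n\in A)$ lies between $P(Q_{k_0}\in A^{-2w_{k_0}})-1/(2n)$ and $P(Q_{k_0}\in A^{2w_{k_0}})+1/(2n)$. Using \eqref{eq:anti} once more, we obtain for $1\le k_0\le n$
\[
\rho\le\frac{C_1\Lambda}{\sqrt{k_0}}\,\rho+\frac{C\omega}{\sqrt n}\big(\Lambda\log(en)+\sqrt{k_0}\big).
\]
Take $k_0=\lceil(2C_1\Lambda)^2\rceil$; if this exceeds $n$, the theorem is trivial. Then $\rho\le C\omega\Lambda\log(en)/\sqrt n$, as required. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

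We may assume that $T$ has at least two points. Choose $\eps$ attaining at least half of the supremum in $\underline\Gamma_n$, and put $N=N(\eps)\ge2$ and $r=\eps/4$. There are points $t_1,\dots,t_N$ at mutual distance greater than $2r$. Let $e_1,\dots,e_N$ be independent random signs, let $\eta$ be an independent Bernoulli variable with mean $\pi$, and set
\[
X(t)=\eta\sum_{j=1}^Ne_j\big(r-\delta(t,t_j)\big)_+ .
\]
The bumps have disjoint supports, and the triangle inequality gives \eqref{eq:lip}. The variables $G(t_j)$ are independent $N(0,\pi r^2)$. Hence, for an absolute constant $c_0>0$,
\[
\sqrt n\,\E\max_jW(t_j)\le n\pi r,\qquad\sqrt n\,\E\max_jG(t_j)\ge c_0r\sqrt{n\pi\log N}.
\]
With $n\pi=\min\{n,\ c_0^2(\log N)/4\}$, the two sides differ by at least $c\,\underline\Gamma_n$. This proves the first claim.

For the second claim, use $(X+e_0\one)/2$, where $e_0$ is another independent sign. This process satisfies the assumptions of Theorem~\ref{thm:kol} with $\sigma=1/2$. The means of $\max_jW(t_j)$ and $\max_jG(t_j)$ still differ by at least $c\,\underline\Gamma_n/\sqrt n$. Integrating the difference of their distribution functions and using \eqref{eq:tail} bounds the same quantity by $C\omega\,\rho(W,G)+C/n$. \qed

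\section{Proof of lemmas}\label{sec:pflem}

\begin{proof}[Proof of Lemma \ref{lem:taylor}]
The function $\log q_t(y)=(y(t)-F(y))/\tau$ is concave. By the theorem of \citet{Pr} that marginals of log-concave functions are log-concave, $\partial_tu$ is log-concave. Its logarithmic derivative at $x$ in direction $w$ is $(\cL w)(t)$. Hence, if $\|\cL w\|_\infty\le1$,
\[
\partial_tR_x(w)=\partial_tu(x+w)-p_t-(Lw)(t)\le p_t\big(e^{\cL w(t)}-1-\cL w(t)\big)\le p_t\,(\cL w(t))^2 .
\]
The left-hand sides sum to zero over $t$. Therefore
\begin{equation}\label{eq:grad}
\sum_t|\partial_tR_x(w)|\le2\|\cL w\|_{L^2(p)}^2\qquad\text{whenever }\|\cL w\|_\infty\le1 .
\end{equation}

Consider the path
\[
w(a)=\sum_{j=0}^JP_{a/\theta_j}\cL^{-1}f_j,\qquad a\ge0,
\]
where $\cL^{-1}$ is the inverse on functions of $p$-mean zero. Then $w(0)$ differs from $z$ by a constant, so $R_x(w(0))=R_x(z)$. Also $w(a)\to0$ as $a\to\infty$. Since $P_r$ contracts the supremum norm,
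\[
\|w'(a)\|_\infty=\Big\|\sum_j\theta_j^{-1}P_{a/\theta_j}f_j\Big\|_\infty\le J+1,\qquad\|\cL w(a)\|_\infty\le\sum_j\theta_j\le1 .
\]
By \eqref{eq:grad} and the Cauchy--Schwarz inequality,
\[
|R_x(z)|\le2(J+1)\int_0^\infty\|\cL w(a)\|_{L^2(p)}^2\,da\le2(J+1)^2\sum_j\int_0^\infty\|P_{a/\theta_j}f_j\|_{L^2(p)}^2\,da .
\]
By the spectral theorem, the last integral equals $\frac12\theta_j\|f_j\|_{-1}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
Since $F$ is Lipschitz, $V$ is continuous. It therefore suffices to prove concavity along segments of positive definite matrices.

Write a point of such a segment as $\xi\xi^\top$, with $\xi$ invertible, and its direction as $\xi A\xi^\top$, with $A$ symmetric. Let $x$ be a minimizer for $V(\xi\xi^\top)$, and let $g$ be a standard Gaussian vector. For $y\in\R^T$ and small $r$, put
\[
\varphi(r)=\E F\big(x-\tfrac r2y+\xi(I+rA)^{1/2}g+Y\big)-p\cdot\big(x-\tfrac r2y\big).
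\]
Then $\varphi(r)\ge V(\xi(I+rA)\xi^\top)$, with equality at $r=0$.

Let $q=q(x+\xi g+Y)$, and let $\Var_q$ denote the variance of a function on $T$ under $q$. We have $h^\top\nabla^2F\,h=\tau^{-1}\Var_q(h)$. Gaussian integration by parts gives
\begin{align*}
4\varphi''(0)&=\tau^{-1}\E\Var_q(\xi Ag-y)-\E[q\cdot\xi A^2g]\\
&=\tau^{-1}\Big(\E\Var_q(\xi Ag-y)-\sum_a\E\Var_q(\xi Ae_a)\Big),
\end{align*}
where $(e_a)$ is the standard basis. By Lemma~\ref{lem:BL}, some $y$ makes this non-positive.

Thus, at every point of the segment, $V$ is touched from above by a smooth function with non-positive second derivative. So $V$ minus a strictly convex quadratic has no interior local minimum on the segment, and $V$ is concave.

Finally, let $\Sigma_r=\Sigma+r(\Sigma'-\Sigma)$ for $0<r\le1$. Then
\[
r\big(V(\Sigma')-V(\Sigma)\big)\le V(\Sigma_r)-V(\Sigma)\le u_{\Sigma_r,Y}(x)-u_{\Sigma,Y}(x)=\frac r2\tr\big(L(\Sigma'-\Sigma)\big)+o(r).
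\]
Letting $r\to0$ gives \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Let $Z$ take the value $z_a$ with probability $\pi_a$. Let $\xi$ be the matrix with columns $\xi_a=\sqrt{\pi_a}\,z_a$, so that $\Sigma=\xi\xi^\top$. Let $V'$ be defined like $V$, with $\kappa Y$ in place of $Y$, and let $L'=\nabla^2u_{\Sigma,\kappa Y}(x')$.

For a matrix $\psi$ of the same size as $\xi$, put $\Sigma_\psi=(\xi+\psi)(\xi+\psi)^\top$. By \eqref{eq:tangent},
\begin{equation}\label{eq:up}
V(\Sigma_\psi)\le V(\Sigma)+\sum_a\big(\psi_a^\top L\xi_a+\tfrac12\psi_a^\top L\psi_a\big).
\end{equation}
Next, use the convexity of $F$ at the point $x'+\xi g+\kappa Y$, where $g$ is standard Gaussian. For every $y$,
\[
u_{\Sigma_\psi,\kappa Y}(y)\ge u_{\Sigma,\kappa Y}(x')+p\cdot(y-x')+\E\big[q(x'+\xi g+\kappa Y)\cdot\psi g\big].
\]
Gaussian integration by parts then gives
\begin{equation}\label{eq:down}
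V'(\Sigma_\psi)\ge V'(\Sigma)+\sum_a\psi_a^\top L'\xi_a .
\end{equation}

Since $Y$ is centered, $\kappa\mapsto u_{\Sigma,\kappa Y}(y)$ is convex with derivative zero at $\kappa=0$, hence non-decreasing. Also $F(y+\kappa Y)\le F(y+Y)+(\kappa-1)\max Y$. It follows that
\[
V\le V'\le V+\kappa\,\E\max Y
\]
at every covariance matrix. Combining this with \eqref{eq:up} and \eqref{eq:down},
\[
\sum_a\big\{2\psi_a^\top(L'-L)\xi_a-\psi_a^\top L\psi_a\big\}\le2\kappa\,\E\max Y .
\]
The supremum of the left-hand side over $\psi$ is $\sum_a\|(\cL'-\cL)\xi_a\|_{-1}^2=\E\|(\cL'-\cL)Z\|_{-1}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
The logistic law has exponential tails, so $\E\max_{A\in\cA_k}\eta_{k,A}\le C2^k$. This gives the first claim.

Fix $t$, let $A_k$ be its cell in $\cA_k$, and put $y=\sum_{k=1}^\ell\Delta_{k-1}1_{A_k}$. Any $s\ne t$ lies in $A_{k-1}\setminus A_k$ for some $k$, and then
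\[
y(t)-y(s)\ge\Delta_{k-1}\ge|z(t)-z(s)| .
\]
The derivative of $q_t$ in direction $w$ is $\tau^{-1}q_t\sum_sq_s(w(t)-w(s))$. It is therefore non-negative for $w=y\pm z$, and so $|(Lz)(t)|\le(Ly)(t)$.

Shifting the argument by $y$ is the same as shifting each of the $\ell$ variables $\eta_{k,A_k}$ by $1/(\kappa\ell)$. Integrating by parts in these variables,
\[
(Ly)(t)=\frac1{\kappa\ell}\sum_{k=1}^\ell\E\big[q_t(x+G_\Sigma+\kappa Y)\tanh(\eta_{k,A_k}/2)\big]\le\frac{p_t}\kappa .\qedhere
\]
\end{proof}

\section{Appendix: a Poincar\'e inequality with softmax weights}

\begin{lemma}\label{lem:BL}
Let $\omega=(g,\eta)\in\R^M$, where $g$ is a standard Gaussian vector and $\eta$ is an independent vector of i.i.d.\ standard logistic variables. Let $v_0,\dots,v_M\in\R^T$, and let $q=q(\omega)$ be the probability vector proportional to $\exp(v_0+\sum_a\omega_av_a)$. If $f=\sum_ag_af_a$ with $f_a\in\R^T$, then
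\[
\min_{y\in\R^T}\E\Var_q(f-y)\le\sum_a\E\Var_q(f_a).
\]
\end{lemma}

\begin{proof}
Let $e^{-U}$ be the density of $\omega$. Then $U$ is smooth, and $\nabla^2U$ dominates the projection onto the $g$-coordinates. We work with functions of $\omega$ taking values in $\R^T/\R\one$, with the inner product
\[
(h,k)=\E\Cov_q(h,k).
\]
A tilde denotes centering under $q$.

For fixed $h,k\in\R^T$, we have $\partial_a\Cov_q(h,k)=\Cov_q(\tilde v_a\tilde h,k)$. Hence the adjoint of $\partial_a=\partial/\partial\omega_a$ is $-D_a$, where
\[
D_ah=\partial_ah+\tilde v_a\tilde h-(\partial_aU)h .
\]
Differentiating the coefficients gives, modulo constants,
\[
(D_a\partial_b-\partial_bD_a)h=(\partial_{ab}U)h+\Cov_q(v_a,v_b)\,h+\Cov_q(v_b,h)\,v_a .
\]
Let $h$ be smooth with compact support, and write $h_a=\partial_ah$ and $\mathbf Lh=-\sum_aD_ah_a$. Two integrations by parts yield
\[
\|\mathbf Lh\|^2=\sum_{a,b}\|\partial_{ab}h\|^2+\sum_{a,b}\big((\partial_{ab}U)h_a,h_b\big)+\E K,
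\]
where
\[
K=\sum_{a,b}\big\{\Cov_q(v_a,v_b)\Cov_q(h_a,h_b)+\Cov_q(v_b,h_a)\Cov_q(v_a,h_b)\big\}.
\]
With $B(s,t)=\sum_a\tilde v_a(s)\tilde h_a(t)$, we have
\[
K=\sum_{s,t}q_sq_t\big\{B(s,t)^2+B(s,t)B(t,s)\big\}=\frac12\sum_{s,t}q_sq_t\big(B(s,t)+B(t,s)\big)^2\ge0 .
\]
Thus $\|\mathbf Lh\|^2\ge\sum_a\|h_a\|^2$, where the sum runs over the $g$-coordinates. Since $f$ depends only on these coordinates,
\begin{equation}\label{eq:dual}
|(f,\mathbf Lh)|=\Big|\sum_a(f_a,h_a)\Big|\le\Big(\sum_a\|f_a\|^2\Big)^{1/2}\|\mathbf Lh\| .
\end{equation}

It remains to identify the closure of the range of $\mathbf L$. Suppose that $k$ has finite norm and is orthogonal to every $\mathbf Lh$. Then $k$ is a weak solution of the elliptic system $\mathbf Lk=0$, so it is smooth. For a smooth compactly supported scalar function $\chi$, testing against $\chi^2k$ gives
\[
\sum_a\|\partial_a(\chi k)\|^2=\E\big[|\nabla\chi|^2\Var_q(k)\big].
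\]
Taking $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ shows that $k$ does not depend on $\omega$. The closure of the range is therefore the orthogonal complement of the constant functions.

Let $y$ be the orthogonal projection of $f$ onto the constant functions. Then $f-y$ lies in this closure, and \eqref{eq:dual} gives $\|f-y\|^2\le\sum_a\|f_a\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Chernozhukov et~al.(2013)]{CCK13}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.

\bibitem[Chernozhukov et~al.(2014)]{CCK14}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} 42, 1564--1597.

\bibitem[Chernozhukov et~al.(2017)]{CCK17}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

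\bibitem[Chernozhukov et~al.(2022)]{CCKK22}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.

\bibitem[Chernozhukov et~al.(2026)]{CCKK26}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Cordero-Erausquin(2019)]{CE}
Cordero-Erausquin, D. (2019). On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities. \emph{Adv. Math.} 351, 96--116.

\bibitem[Fang et~al.(2023)]{FKLZ}
Fang, X., Koike, Y., Liu, S.-H. and Zhao, Y.-K. (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. arXiv preprint.

\bibitem[Fernique(1976)]{Fe}
Fernique, X. (1976). \'Evaluations de processus gaussiens compos\'es. In \emph{Probability in Banach Spaces}, Lecture Notes in Math. 526. Springer.

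\bibitem[Gao and Zhang(2026)]{GZ}
Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

\bibitem[He and Cheng(2026)]{HC}
He, H. and Cheng, G. (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.

\bibitem[Jain and Marcus(1975)]{JM}
Jain, N.~C. and Marcus, M.~B. (1975). Central limit theorems for $C(S)$-valued random variables. \emph{J. Funct. Anal.} 19, 216--231.

\bibitem[Koike(2021)]{Ko21}
Koike, Y. (2021). Notes on the dimension dependence in high-dimensional central limit theorems for hyperrectangles. \emph{Jpn. J. Stat. Data Sci.} 4, 257--297.

\bibitem[Lopes and Masini(2026)]{LM}
Lopes, M.~E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem[Paulauskas and Ra\v{c}kauskas(1989)]{PR}
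Paulauskas, V. and Ra\v{c}kauskas, A. (1989). \emph{Approximation Theory in the Central Limit Theorem: Exact Results in Banach Spaces}. Kluwer.

\bibitem[Pr\'ekopa(1973)]{Pr}
Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.

\bibitem[Raufi(2013)]{Ra}
Raufi, H. (2013). Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem. arXiv preprint.

\bibitem[Senatov(1998)]{Se}
Senatov, V.~V. (1998). \emph{Normal Approximation: New Results, Methods and Problems}. VSP.

\bibitem[Talagrand(2021)]{Tal}
Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed. Springer.

\end{thebibliography}

\end{document}
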